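\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\TV{\mathsf{TV}}
\def\Var{\mathsf{Var}}
\def\cK{\mathcal{K}}
\def\cY{\mathcal{Y}}
\def\one{\mathbf{1}}

\begin{document}
\title{Estimating the Total Variation Distance\\ between Bayesian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of the total variation distance between two unknown Bayesian networks on a known graph from i.i.d.\ samples, a task also known as tolerant testing. If the conditional probability tables have $S$ entries, learning both networks achieves any fixed accuracy with $O(S)$ samples. The known lower bounds are of order $S/\ln S$, and this gap has remained even for product distributions on the hypercube.

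We close the gap. On every directed acyclic graph, and with no assumption on the tables, $\epsilon^{-O(1)}S/\ln S$ samples suffice for accuracy $\epsilon$. For $d$ variables with $k$ values and in-degree at most $r<d$, the worst-case sample complexity at any small fixed accuracy is of order $N/\ln N$, where $N=(d-r)k^{r+1}$. The estimator follows the polynomial approximation method developed for Shannon entropy. The main new ingredient is a polynomial of total degree $O(\ln S)$ that handles simultaneously all the rare table entries met by one observation.
\end{abstract}

\section{Introduction}

The total variation distance
\begin{equation}
\TV(P,Q)\triangleq\frac12\sum_x|P(x)-Q(x)|
\end{equation}
determines how well one observation can tell $P$ from $Q$. Suppose that it must be estimated from $n$ i.i.d.\ samples of each distribution. On a small domain one can compare the empirical distributions. For observations with many coordinates this needs exponentially many samples, so a model is required. A standard model is the Bayesian network, in which each coordinate is drawn from a table indexed by the values of its parents. Examples include:
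\begin{itemize}
\item product distributions, in which no coordinate has a parent;
\item time-inhomogeneous Markov chains and tree-structured models;
\item causal models, whose graph is supplied by domain knowledge.
\end{itemize}
We ask whether two such networks can be compared with fewer samples than it takes to learn them.

\subsection{Existing literature}

For a single variable with $S$ values the answer is yes. Valiant and Valiant \cite{VV1,VV2} showed that the sample complexity at fixed accuracy is of order $S/\ln S$, and Jiao, Han and Weissman \cite{JHW} obtained the minimax rates. The same logarithmic saving occurs for entropy \cite{JVHW,WY} and for support size testing \cite{Wang}.

The testing of Bayesian networks was initiated by Canonne, Diakonikolas, Kane and Stewart \cite{CDKS} and by Daskalakis and Pan \cite{DP}. It was shown in \cite{CDKS} that tolerant testing of product distributions on $\{0,1\}^d$ needs $\Omega(d/\ln d)$ samples, whereas learning uses $O(d)$. Bhattacharyya et al.\ gave polynomial-time algorithms based on learning, for networks on possibly different graphs \cite{BGMV}, and studied product distributions systematically \cite{BGKV}. To our knowledge, no general $o(S)$ upper bound was available even for binary product distributions. A separate line of work approximates the distance when the parameters are given; see \cite{AKVZ,BCFM}. Table~\ref{tab} compares the rates.

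\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Model & By learning & Optimal\\ \hline
One variable with $k$ values & $k$ & $k/\ln k$ \cite{VV1,VV2}\\ \hline
Products on $\{0,1\}^d$ & $d$ & $d/\ln d$ (lower bound \cite{CDKS}, upper bound here)\\ \hline
Products on $[k]^d$ & $dk$ & $dk/\ln(dk)$ (here)\\ \hline
Markov chains on $[k]^d$, $d\ge2$ & $dk^2$ & $dk^2/\ln(dk)$ (here)\\ \hline
In-degree $r\le d/2$, worst graph & $dk^{r+1}$ & $dk^{r+1}/\ln(dk^{r+1})$ (here)\\ \hline
\end{tabular}
\caption{Order of the sample complexity at a small fixed accuracy.}
\label{tab}
\end{table}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if also $b\lesssim a$. Terms $o(1)$ tend to zero as $S\to\infty$, uniformly in the graph and the tables.

\subsection{Polynomial approximation beyond separable functionals}

Our starting point is the treatment of entropy by Han, Jiao and Weissman \cite{HJW}, which builds on \cite{JVHW,WY}. One part of the sample locates each probability. The functional is replaced there by a polynomial of logarithmic degree, which the other part estimates without bias. The approximation error is bounded \emph{pointwise}, so that it can be weighted by the mass of each symbol.

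Entropy is a sum over symbols. In a network, the distance is instead an average of a function of the likelihood ratio, which is a product over all coordinates. With $S/\ln S$ samples, a typical observation may meet about $\ln^2S$ table entries that are too rare to be estimated. Multiplying their approximating polynomials gives degree $\ln^3S$, while the variance allows only degree $O(\ln S)$. We overcome this in two steps.
\begin{enumerate}
\item We truncate the expansion of the product at an order that depends only on the accuracy. A polynomial \emph{filter} suppresses the observations for which this truncation is inaccurate. The filter is a Fej\'er kernel evaluated at a matrix, and its degree does not grow with the number of rare entries.
\item Counts of different rare entries can be strongly dependent. We use Grothendieck's inequality to bound the variance under this dependence.
\end{enumerate}
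The filter is inspired by variable-time quantum search \cite{Amb} and the spectral analysis of span programs \cite{LMRSS}, read through the polynomial method \cite{BBCMW}. The proofs use no result on quantum algorithms.

\subsection{Mathematical framework and estimator construction}

Let $G$ be a directed acyclic graph whose nodes $1,\dots,d$ are in topological order. Each node has a finite alphabet of size at least two. A \emph{row} $\pi$ is a node together with values for its parents. A \emph{cell} $c\in\pi$ also specifies the value of the node. Row $\pi$ has $k_\pi$ cells, and $S\triangleq\sum_\pi k_\pi$. We regard rows and cells as events. A point $x$ lies in one row $\pi_v(x)$ and one cell $c_v(x)$ of each node $v$. Two networks on $G$ have the form
\begin{equation}
P(x)=\prod_{v}\theta_{c_v(x)},\qquad Q(x)=\prod_v\theta'_{c_v(x)},
\end{equation}
where $\theta$ and $\theta'$ are probability vectors on each row. Let $n^*(G,\epsilon)$ be the least $n$ such that, from $n$ samples of each network, some estimator is within $\epsilon$ of $\TV(P,Q)$ with probability at least $2/3$ for all such $P,Q$.

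Put $g(u)=1/(1+e^{|u|})$. Then
\begin{equation}\label{eq:tau}
1-\TV(P,Q)=\tau(P,Q)+\tau(Q,P),\qquad \tau(P,Q)\triangleq\bE_P\,g\Big(\ln\frac{Q(X)}{P(X)}\Big),
\end{equation}
so it suffices to estimate $\tau(P,Q)$. Since $g$ is integrable and $g'$ has bounded variation, $g(u)=\int\hat g(\xi)e^{i\xi u}d\xi$ with $|\hat g(\xi)|\lesssim(1+\xi^2)^{-1}$.

For $0<\epsilon\le1/2$, a small constant $c_1$ and large constants $C_0,\dots,C_3$, set
\begin{equation}\label{eq:par}
\begin{gathered}
K=\lceil\epsilon^{-C_1}\rceil,\quad L=\lfloor c_1\ln S\rfloor,\quad D=\Big\lfloor\frac{L}{20K^2}\Big\rfloor,\quad m=KD,\\
\Delta=\frac{D^2}{S},\quad B=\frac{D^2}{\epsilon},\quad n_0=\Big\lceil\frac{C_2\ln S}{\Delta}\Big\rceil .
\end{gathered}
\end{equation}
The construction is used when $S$ is large and $K\le(\ln S)^{1/4}$. We split each sample into five parts of size $n_0$. A prime denotes the counterpart for $Q$ of an object defined for $P$. The estimator is
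\begin{align}
\hat\tau&\triangleq\frac1{n_0}\sum_{i=1}^{n_0}T^\circ_{X_i}(\hat y_1,\dots,\hat y_L),\label{eq:est}\\
T_x(y)&\triangleq\one_\cK(x)\,\Psi(F_x(y))\ \mathrm{Re}\int_{-1/\epsilon}^{1/\epsilon}\hat g(\xi)\sum_{j=0}^K e_j\big(\delta_{c_1(x)}(y),\dots,\delta_{c_d(x)}(y)\big)\,d\xi .\label{eq:T}
\end{align}
Here $X_1,\dots,X_{n_0}$ is the fifth part of the $P$-sample, and $e_j$ is the $j$th elementary symmetric polynomial. For a polynomial $T$ of degree at most $L$, the \emph{polar form} $T^\circ$ is the symmetric function of $L$ vectors, affine in each, with $T^\circ(y,\dots,y)=T(y)$. The other ingredients are as follows.

\begin{enumerate}
\item \emph{Rare and common rows.} For each row or cell $E$, let $\hat P(E)$ be its frequency in the first part, and put
\[
\eta_E=\min\Big\{1,\frac{3\Delta}{\hat P(E)+\Delta}\Big\},\qquad\omega_E=\eta_E+\eta'_E .
\]
A row is \emph{rare} for $P$ if $\eta_\pi=1$, and \emph{common} otherwise.

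\item \emph{The vector $y$ and its box $\cY$.} Each observation of the second part that reaches a common row supplies one draw from that row. Let $\hat\theta_c$ be the frequency of $c$ among the first $\lceil C_3\eta_\pi^{-1}\ln S\rceil$ draws. We introduce a variable $z_c$ with true value $\theta_c$ and range
\[
I_c=\big\{z\in[0,1]:|z-\hat\theta_c|\le(\hat\theta_c\eta_\pi)^{1/2}+\eta_\pi\big\}.
\]
For a common row, $t_\pi$ denotes the constant $1$.

Call $x$ \emph{alive} at $v$ if at most $B$ of the rows $\pi_1(x),\dots,\pi_v(x)$ are rare for $P$. For a rare row $\pi$ of node $v$ we introduce variables $t_\pi$ and $z_c$, $c\in\pi$, each with range $[0,1]$ (so $I_c=[0,1]$). Their true values are
\[
t_\pi=\frac{P(\pi,\text{ alive at }v)}{6\Delta},\qquad z_c=\frac{P(c,\text{ alive at }v)}{6\Delta}.
\]
Being alive at $v$ depends only on $x_1,\dots,x_{v-1}$, so the true values satisfy $z_c=t_\pi\theta_c$ in every row. The vector $y$ lists the variables of both networks, $y^*$ is its true value, and $\cY$ is the product of the ranges.

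\item \emph{The estimates $\hat y_1,\dots,\hat y_L$.} Each $\hat y_i$ replaces probabilities by frequencies. It uses $\lceil1/\eta_\pi\rceil$ new draws for each common row, and one new batch of $\lceil1/\Delta\rceil$ observations from the third part for all the rare rows together. If a common row runs out of draws, the estimator outputs $0$.

\item \emph{The set $\cK$.} Let $s_c=\max(I_c\cup I_c')$. A cell $c\in\pi$ is \emph{heavy} if $s_c>C_0\omega_\pi$, and \emph{light} otherwise. Define
\[
\lambda_\pi=k_\pi\omega_\pi+\sum_{c\in\pi\text{ heavy}}\ \max_{z\in I_c,\,z'\in I'_c}\frac{(z-z')^2}{s_c},\qquad
\cK_0=\Big\{x:\sum_v(\lambda_{\pi_v(x)}+\omega_{c_v(x)})\le B\Big\}.
\]
A row or cell $E$ is \emph{bad} if the frequency of $E\cap\cK_0$ in the fourth part of the $P$-sample exceeds $S^{-1/4}/\omega_E$. The set $\cK$ is $\cK_0$ with all bad events removed.

\item \emph{The increments $\delta_c$.} Let $\Xi$ have the Jackson density, proportional to $(\sin(mu/2)/\sin(u/2))^6$ on one period centered at $0$. Write a variable with range $[a-w,a+w]$ as $z=a+w\cos u$, and put
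\begin{equation}\label{eq:noise}
\tilde z=a+w\cos(u+\Xi)/\bE\cos\Xi .
\end{equation}
Different variables use independent copies of $\Xi$, and constants are left unchanged. Let $\chi:\mathbb R\to[0,1]$ equal $1$ on $[-2\ln\frac1\epsilon,2\ln\frac1\epsilon]$, vanish at distance at least $1$ from that interval, and satisfy $|\chi'|+|\chi''|\lesssim1$. Put $\varphi(u)=\chi(\ln u)u^{i\xi}$ for $u>0$ and $\varphi(u)=0$ for $u\le0$. For $c\in\pi$, define
\[
f_c(y)=\bE\,\varphi\Big(\frac{\tilde z'_c\,\tilde t_\pi}{\tilde z_c\,\tilde t'_\pi}\Big),\qquad
\delta_c(y)=f_c(y)-1-i\xi\,\one\{\lambda_\pi<1\}\sum_{b\in\pi}(z'_b-z_b).
\]
We suppress the dependence on $\xi$. In each angle $u$, the function $f_c$ is an even trigonometric polynomial of degree at most $3m$. Hence $\delta_c$ is a polynomial in $y$ of degree at most $12m$. If $\lambda_\pi<1$, the row is common for both networks, so the last term vanishes at $y^*$. That term controls $\delta_c$ on the rest of $\cY$.

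\item \emph{The filter $F_x$.} For a light cell $c\in\pi$, put $(\alpha_1,\dots,\alpha_4)=(\sqrt{t_\pi},\sqrt{z_c/s_c},\sqrt{z'_c/s_c},\sqrt{t'_\pi})$ and
\[
N_c=\begin{pmatrix}K\alpha_1&0&0&0\\ \alpha_2&-\alpha_3&0&0\\0&\alpha_4&-\alpha_1&0\\0&0&\alpha_2&-\alpha_3\\0&0&0&K\alpha_4\end{pmatrix},\qquad
b_c=K\sqrt{s_c}\begin{pmatrix}1\\0\\0\\0\\1\end{pmatrix}.
\]
For a heavy cell, let $N_c$ be the $1\times1$ zero matrix and $b_c=(z_c-z'_c)/\sqrt{s_c}$. Given $x\in\cK$, take all cells of all rows $\pi_v(x)$. Form the block diagonal matrix $N_x$ from their $N_c$, and the stacked vector $b_x$ from their $b_c$. Put
\[
H=[N_x,\,-b_x/\sqrt B]^\top[N_x,\,-b_x/\sqrt B].
\]
On $\cY$ we have $\|N_x\|\le2K$ and $|b_x|^2\le2C_0K^2B$, so $\|H\|\le R\triangleq(4+2C_0)K^2$. Let $p$ be the polynomial of degree $m-1$ with $p(R\sin^2u)=(\sin(mu)/(m\sin u))^2$, and let $\mathbf e$ be the last coordinate vector. Finally,
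\[
F_x(y)=\mathbf e^\top p(H)\mathbf e,\qquad \Psi(u)=\bP\big(\mathsf{Bin}(2K+2,u)\ge K+1\big).
\]
\end{enumerate}
Lemma~\ref{lem:filter} shows that $F_x$ is a polynomial of degree at most $2m$. Thus $T_x$ has degree at most $20Km\le L$, as \eqref{eq:est} requires.

\section{Main Results}

The first theorem holds for every graph. Conditional probabilities and parent configurations may be arbitrarily small or zero.

\begin{theorem}\label{th:up}
There is an absolute constant $C$ such that, for every directed acyclic graph $G$ with $S$ cells and every $0<\epsilon\le1/2$,
\begin{equation}
n^*(G,\epsilon)\le\epsilon^{-C}\,\frac{S}{\ln S}.
\end{equation}
\end{theorem}

The dependence on $S$ is optimal for every dimension, alphabet size and in-degree.

\begin{theorem}\label{th:low}
There are absolute constants $c,\epsilon_0>0$ with the following property. Let $k\ge2$, $0\le r<d$ and $N=(d-r)k^{r+1}$. Some graph $G$ with $d$ nodes, alphabet $[k]$ and in-degree at most $r$ satisfies
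\begin{equation}
n^*(G,\epsilon_0)\ge c\,\frac{N}{\ln N},
\end{equation}
even if $Q$ is known. For $r=0$ the graph is empty, and for $r=1$ it is a path.
\end{theorem}

The case $r=0$, $k=2$ of Theorem~\ref{th:low} is due to \cite{CDKS}. Any graph with these parameters has $S\le\sum_{v\le r}k^v+N\le2N$, which gives the following.

\begin{corollary}\label{cor}
Fix $\epsilon\le\epsilon_0$. The maximum of $n^*(G,\epsilon)$ over graphs with $d$ nodes, alphabet $[k]$ and in-degree at most $r<d$ is of order $N/\ln N$, with constants that depend only on $\epsilon$.
\end{corollary}

In particular, for any fixed $\epsilon_1<\epsilon_2$, one can distinguish $\TV(P,Q)\le\epsilon_1$ from $\TV(P,Q)\ge\epsilon_2$ with $O(S/\ln S)$ samples. Knowledge of the graph cannot be dropped: with an unknown graph of in-degree one, even testing uniformity on $\{0,1\}^d$ takes $\Omega(d)$ samples \cite{CDKS}.

These results settle the dependence on the size of the model. They do not determine the exponent of $\epsilon$, and we make no claim about running time. The rates for one variable \cite{JHW} suggest the following.

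\begin{conjecture}\label{conj}
For every graph, $n^*(G,\epsilon)\lesssim S/(\epsilon^2\ln S)$.
\end{conjecture}

\section{Proof of the Upper Bound in Theorem \ref{th:up}}

It is enough to reach accuracy $O(\epsilon)$ and then rescale $\epsilon$. The symbol $\Gamma$ denotes a quantity $\epsilon^{-C}$, where the absolute constant $C$ may vary from line to line and does not depend on $C_1$.

Suppose first that $S$ is bounded or that $K>(\ln S)^{1/4}$. Then $\ln S\le\epsilon^{-O(1)}$, and learning suffices. Indeed, the add-one estimate of row $\pi$ from $j$ draws has expected Kullback--Leibler loss at most $(k_\pi-1)/(j+1)$. For $j\sim\mathsf{Bin}(n,P(\pi))$ we have $P(\pi)\,\bE(j+1)^{-1}\le1/n$. By the chain rule and Pinsker's inequality, the expected total variation error is at most $\sqrt{S/(2n)}$.

From now on $S$ is large and $K\le(\ln S)^{1/4}$. By \eqref{eq:par}, the estimator uses $5n_0\lesssim K^4S/\ln S$ samples, and $(\Gamma B)^K=S^{o(1)}$.

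We may generate the second part of the sample by giving each row its own infinite i.i.d.\ sequence of draws, of which the $j$th visit uses the $j$th term. We analyze the estimator that reads its draws directly from these independent sequences. The \emph{pilot data} are the data that determine the numbers $\eta_E,\eta'_E$, the box $\cY$ and the set $\cK$. With $0/0=0$, put
\[
h_c=\frac{(\theta_c-\theta_c')^2}{\theta_c+\theta_c'},\qquad h_\pi=\sum_{c\in\pi}h_c .
\]

\begin{lemma}\label{lem:pilot}
With probability $1-o(1)$, no common row runs out of draws. With probability $1-o(1)$, the pilot data have the following properties, where (a) and (b) hold for $Q$ as well.
\begin{enumerate}
\item[(a)] $\eta_E\asymp\Delta/(P(E)+\Delta)$ for all rows and cells, and $\eta_\pi\asymp\Delta/P(\pi)$ for common rows.
\item[(b)] $y^*\in\cY$, and $|I_c|\asymp\sqrt{\theta_c\eta_\pi}+\eta_\pi$ for $c\in\pi$.
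\item[(c)] $s_c\ge\max(\theta_c,\theta_c')$ and $\lambda_\pi\asymp k_\pi\omega_\pi+h_\pi$. A heavy cell has $s_c\asymp\theta_c+\theta'_c$, and its row is common for both networks.
\item[(d)] $\omega_EP(E\cap\cK)\le3S^{-1/4}$ for all rows and cells.
\item[(e)] Given the pilot data, the $\hat y_i$ are i.i.d.\ with mean $y^*$. After $\cY$ is rescaled to a product of intervals $[-1,1]$, each coordinate of $\hat y_i$ has second moment $O(1)$, and $\|\mathsf{Cov}(\hat y_i)\|\lesssim B$.
\end{enumerate}
\end{lemma}

We condition on such pilot data throughout. Let $\bar T(y)=\bE_PT_X(y)$. The polar form is affine in each argument, so $\bE\hat\tau=\bar T(y^*)$.

\subsection{The bias}

In this subsection all variables take their true values. Define
\[
\kappa_\pi=\frac1{D^2}\Big(\frac{\eta_\pi}{t_\pi}+\frac{\eta'_\pi}{t'_\pi}\Big)\in(0,\infty],\qquad
a_\pi=h_\pi+k_\pi\min(K^2,\kappa_\pi),\qquad a(x)=\sum_va_{\pi_v(x)} .
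\]
Thus $a(x)$ measures both the discrepancy and the rarity of the rows met by $x$. Let $\mu(x)=\min(P(x),Q(x))$, and let $\rho_c=\theta'_c/\theta_c$ when $\theta_c>0$. The next lemma shows that the points we discard carry little of $\mu$.

\begin{lemma}\label{lem:mass}
We have $\mu(\cK^c)\lesssim\epsilon$, $\int_\cK a\,d\mu\lesssim1$, and $\mu\{x:\prod_v\chi(\ln\rho_{c_v(x)})<1\}\le2\epsilon$.
\end{lemma}

The filter is close to one when $a(x)$ is moderate, and decays when it is large.

\begin{lemma}\label{lem:filter}
For $x\in\cK$, the function $F_x$ is a polynomial of degree at most $2m$ with values in $[0,1]$ on $\cY$. For an absolute constant $C_4\ge1$,
\[
1-C_4\,\epsilon\,a(x)\le F_x(y^*)\le\frac{C_4}{\epsilon\,a(x)} .
\]
\end{lemma}

The first inequality below is our counterpart of the pointwise bound in \cite{HJW}.

\begin{lemma}\label{lem:inc}
Let $|\xi|\le1/\epsilon$, and put $u_\pi(y)=|\sum_{c\in\pi}\theta_c\delta_c(y)|+\sum_{c\in\pi}\theta_c|\delta_c(y)|^2$. For every row,
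\[
\sum_{c\in\pi:\,\theta_c>0}\theta_c|f_c(y^*)-\varphi(\rho_c)|\le\frac{\Gamma a_\pi}{K^2},\qquad u_\pi(y^*)\le\Gamma a_\pi,\qquad\sup_{y\in\cY}u_\pi(y)\le\Gamma\lambda_\pi .
\]
\end{lemma}

\begin{lemma}\label{lem:mart}
Let $y\in\cY$ and $\varrho,U>0$, and write $e_j=e_j(\delta_{c_1(X)}(y),\dots,\delta_{c_d(X)}(y))$. Then
\[
\bE_P\Big[|e_j|^2\,\one\Big\{\sum_vu_{\pi_v(X)}(y)\le U\Big\}\Big]\le\varrho^{-2j}e^{(2\varrho+\varrho^2)U}.
\]
The same bound holds if the argument of $e_j$ belonging to one fixed node is omitted.
\end{lemma}

A union bound and Markov's inequality give, for $u\in[0,1]$,
\begin{equation}\label{eq:Psi}
\Psi(u)\le(4u)^{K+1},\qquad1-\Psi(u)\le2(1-u).
\end{equation}
Put $a_0=16C_4/\epsilon$, $\mathcal G=\cK\cap\{a\le a_0\}$ and $\Psi_x=\Psi(F_x(y^*))$. Fix $|\xi|\le1/\epsilon$. We change $\bE_P[\one_\cK\Psi_X\sum_{j\le K}e_j]$ in three steps.

First, we restrict it to $\mathcal G$. For $l\ge1$, Lemma~\ref{lem:filter} and \eqref{eq:Psi} give $\Psi_x\le2^{-(l+1)(K+1)}$ on $\cK\cap\{2^{l-1}a_0<a\le2^la_0\}$. Lemmas~\ref{lem:inc} and \ref{lem:mart} with $\varrho=2^{-l}$ give $\bE_P[|e_j|\one\{a\le2^la_0\}]\le2^{lj}e^{\Gamma}$. The restriction therefore costs at most
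\[
\sum_{l\ge1}2^{-(l+1)(K+1)}(K+1)2^{lK}e^\Gamma\le(K+1)2^{-K}e^{\Gamma}.
\]

Second, we add the terms with $j>K$, which turns $\sum_je_j$ into $\prod_vf_{c_v(X)}$. By Lemma~\ref{lem:mart} with $\varrho=2$, this costs at most $\sum_{j>K}2^{-j}e^\Gamma=2^{-K}e^\Gamma$.

Third, we replace $f_c$ by $\varphi(\rho_c)$. Both have modulus at most one. The event $E_v=\{\sum_{w\le v}a_{\pi_w(X)}\le a_0\}$ contains $\mathcal G$ and is determined by the first $v-1$ coordinates. By Lemma~\ref{lem:inc}, the cost is at most
\[
\sum_v\bE_P\big[\one_{E_v}|f_{c_v(X)}-\varphi(\rho_{c_v(X)})|\big]\le\frac{\Gamma}{K^2}\,\bE_P\sum_v\one_{E_v}a_{\pi_v(X)}\le\frac{\Gamma a_0}{K^2}.
\]

All three costs are at most $\epsilon$ once $C_1$ is large. We now integrate against $\hat g$, and extend the integral to $\mathbb R$ at a further cost $O(\epsilon)$. This gives
\[
\bar T(y^*)=\bE_P\Big[g\Big(\ln\frac{Q(X)}{P(X)}\Big)\one_{\mathcal G}\,\Psi_X\prod_v\chi(\ln\rho_{c_v(X)})\Big]+O(\epsilon).
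\]
Since $P(x)g(\ln(Q(x)/P(x)))\le\mu(x)$, Lemmas~\ref{lem:mass} and \ref{lem:filter} and \eqref{eq:Psi} yield
\begin{equation}\label{eq:bias}
|\bar T(y^*)-\tau(P,Q)|\le\mu(\cK^c)+\Big(\frac1{a_0}+2C_4\epsilon\Big)\int_\cK a\,d\mu+O(\epsilon)\lesssim\epsilon .
\end{equation}

\subsection{The variance}

For a real function $T$ on a box, let $\mathrm{osc}(T)$ be the largest change in $T$ caused by moving one coordinate. The bounds in the next lemma do not depend on the number of variables, and the coordinates of each $Y_i$ may be dependent.

\begin{lemma}\label{lem:var}
Let $T$ be a polynomial of degree at most $L$ on $\mathbb R^q$ with values in a real Hilbert space. Let $\|T\|_\infty$ be the maximum of its norm on $[-1,1]^q$. Let $Y_1,\dots,Y_L$ be i.i.d.\ random vectors whose coordinates have second moments at most $\sigma^2$, where $\sigma\ge1$. Then
\[
\bE\|T^\circ(Y_1,\dots,Y_L)\|^2\le(C\sigma^2)^L\|T\|_\infty^2 .
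\]
If $T$ is real valued, then also
\[
\Var\,T^\circ(Y_1,\dots,Y_L)\le(C\sigma^2)^L\,\|\mathsf{Cov}(Y_1)\|\,\|T\|_\infty\,\mathrm{osc}(T).
\]
\end{lemma}

\begin{lemma}\label{lem:osc}
We have $\sup_{y\in\cY}\bE_PT_X(y)^2\le S^{o(1)}$ and $\mathrm{osc}(\bar T)\le C^LS^{-1/8+o(1)}$.
\end{lemma}

Conditioning on $\hat y_1,\dots,\hat y_L$ gives
\[
\Var(\hat\tau)\le\Var\,\bar T^\circ(\hat y_1,\dots,\hat y_L)+\frac1{n_0}\bE\,T^\circ_{X_1}(\hat y_1,\dots,\hat y_L)^2 .
\]
Apply Lemma~\ref{lem:var} to $\bar T$ and to the $L^2(P)$-valued polynomial $y\mapsto(T_x(y))_x$. Since $B=S^{o(1)}$ and $n_0=S^{1-o(1)}$, Lemmas~\ref{lem:pilot}(e) and \ref{lem:osc} give
\[
\Var(\hat\tau)\le C^LS^{-1/8+o(1)}\le S^{-1/10}
\]
when $c_1$ is small. As $\epsilon\ge1/\ln S$, Chebyshev's inequality and \eqref{eq:bias} show that $|\hat\tau-\tau(P,Q)|\lesssim\epsilon$ with probability $1-o(1)$. Exchanging $P$ and $Q$ and using \eqref{eq:tau} proves Theorem~\ref{th:up}.

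\section{Proof of the Lower Bound in Theorem \ref{th:low}}

We embed arbitrary distributions $p,q$ on a set of size $\asymp N$ into networks and apply Lemma~\ref{lem:VV}. Bounded $N$ is trivial, because at least one sample is needed.

Let $r\ge1$. Partition $[k]$ into sets $U$ and $V$ of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. The set $[k]^{r-1}\times U\times V\times[d-r]$ has at least $2N/9$ points. Map its point $(w,u,v,j)$ to $(w,Z_0,\dots,Z_{d-r})\in[k]^d$, where
\[
Z_i=u\quad(i<j),\qquad Z_i=v\quad(i\ge j).
\]
The map is injective, so it preserves total variation. If $Z_{i-1}\in U$, it determines all earlier terms of the sequence. If $Z_{i-1}\in V$, it determines all later terms. Hence, for any input distribution, $(Z_i)$ is a Markov chain given $w$. The image is therefore a network on the graph that is complete on the $r$ nodes $(w,Z_0)$ and gives $Z_i$ the parents $(w,Z_{i-1})$. Each sample of the input gives one sample of the network, which proves the claim.

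For $r=0$ we extend the Poisson reduction of \cite{CDKS}. Let $p$ be a distribution on $[d]\times[k-1]$, and draw $\mathsf{Poi}(\beta)$ samples from it. Set $X_v=a$ if the first sample with first component $v$ is $(v,a)$, and set $X_v=k$ if there is none. By Poisson thinning, the law $P$ of $X$ is a product distribution. Define $Q$ from $q$ in the same way. Splitting according to whether zero, one or more samples were drawn gives
\[
|\TV(P,Q)-\beta e^{-\beta}\TV(p,q)|\le\beta^2/2 .
\]
Take $\beta$ to be a small multiple of the constant $\epsilon_*$ in Lemma~\ref{lem:VV}, and $\epsilon_0=\beta^2$. An estimate of $\TV(P,Q)$ within $\epsilon_0$ then gives $\TV(p,q)$ within $\epsilon_*$. With probability at least $0.99$, producing $n$ samples of $P$ and $Q$ takes $O(n)$ samples of $p$ and $q$. The median of a bounded number of repetitions restores the success probability $2/3$. This proves Theorem~\ref{th:low}.

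\section{Future work}

Besides Conjecture~\ref{conj}, three questions remain. We do not know whether $S/\ln S$ is a lower bound for each individual graph. We do not know whether the saving persists when $P$ and $Q$ have unrelated known graphs, since our expansion compares their tables row by row. It would also be useful to attain the bound with a simple and fast algorithm.

\appendices
\section{Auxiliary Lemmas}

\begin{lemma}[\cite{VV1,VV2}]\label{lem:VV}
There is $\epsilon_*>0$ such that estimating $\TV(p,q)$ within $\epsilon_*$ with probability $2/3$, for distributions on $N$ points, requires $\Omega(N/\ln N)$ samples. This holds even when $q$ is known to be uniform.
\end{lemma}

\begin{lemma}[Little Grothendieck theorem {\cite[Sec.~5]{Pisier}}]\label{lem:GT}
Let $u$ be a linear map from $\mathbb R^q$ to a real Hilbert space, with $\|u(y)\|\le1$ on $[-1,1]^q$. There is a probability vector $\nu$ such that $\|u(y)\|^2\le2\sum_j\nu_jy_j^2$ for all $y\in\mathbb R^q$.
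\end{lemma}

\begin{lemma}[see \cite{DL}]\label{lem:markov}
Let $p$ be a polynomial of degree at most $L$ with $|p|\le1$ on $[0,1]$. Then $|p'|\le2L^2$ on $[0,1]$, and the absolute values of the coefficients of $p$ sum to at most $C^L$.
\end{lemma}

\section{Proofs of the Lemmas}

We drop the subscripts $c$ and $\pi$ when a single cell is under discussion.

\subsection{Proof of Lemma \ref{lem:pilot}}

There are at most $2S$ rows and cells. By Bernstein's inequality, with probability $1-o(1)$ all of them satisfy $|\hat P(E)-P(E)|\le(P(E)+\Delta)/2$. Then rare rows have $P(\pi)\le5\Delta$, common rows have $P(\pi)\ge\Delta/\eta_\pi$, and (a) holds.

A common row expects at least $C_2\eta_\pi^{-1}\ln S$ visits in the second part. If $C_2$ is large relative to $C_3$, Chernoff's bound shows that all common rows receive enough draws with probability $1-o(1)$.

For large $C_3$, Bernstein's inequality gives $|\hat\theta-\theta|\le(\sqrt{\theta\eta}+\eta)/10$ for all cells of common rows, with probability $1-o(1)$. Then $\sqrt{\hat\theta\eta}+\eta$ is within a factor $2$ of $\sqrt{\theta\eta}+\eta$, which proves (b) for common rows. For rare rows, (b) follows from $P(\pi)\le5\Delta$.

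By (b), $s\ge\max(\theta,\theta')$ and $s\asymp\theta+\theta'+\omega$. For large $C_0$, a heavy cell therefore has $s\asymp\theta+\theta'$ and $\omega<1$. Since $(|I|^2+|I'|^2)/s\lesssim\omega$, its term in $\lambda_\pi$ lies between constant multiples of $h_c$ and $h_c+\omega$. A light cell has $h_c\le s\le C_0\omega$. This proves (c).

Part (d) follows from Hoeffding's inequality and a union bound, because bad events are disjoint from $\cK$.

For (e), the frequencies of a common row have covariance at most $\mathrm{diag}(\theta_c\eta_\pi)$ and are independent of all other coordinates. Moreover $\theta_c\eta_\pi\lesssim|I_c|^2$. Each remaining coordinate is the frequency of an event $E_j$ of probability at most $5\Delta$, divided by $6\Delta$, so its second moment is $O(1)$. By the definition of being alive, an observation lies in at most $2B$ of these events. For any coefficients $\beta_j$, the Cauchy--Schwarz inequality bounds the variance of the corresponding combination by
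\[
\frac{\Delta}{(6\Delta)^2}\,\bE_P\Big(\sum_j\beta_j\one_{E_j}\Big)^2\le\frac{2B}{36\Delta}\sum_j\beta_j^2P(E_j)\le B\sum_j\beta_j^2 .
\]
The coordinates for $Q$ are independent of those for $P$ and obey the same bounds.

\subsection{Proof of Lemma \ref{lem:mass}}

Let $\beta_v=\sum_{x_1,\dots,x_v}\sqrt{P(x_1,\dots,x_v)Q(x_1,\dots,x_v)}$, with $\beta_0=1$. The marginal of $\mu$ on a prefix is at most the geometric mean of the marginals of $P$ and $Q$. Also $1-\sum_{c\in\pi}\sqrt{\theta_c\theta'_c}\ge h_\pi/4$. Hence $\beta_{v-1}-\beta_v\ge\frac14\int h_{\pi_v(x)}d\mu$, and
\begin{equation}\label{eq:hell}
\int\sum_vh_{\pi_v(x)}\,d\mu\le4 .
\end{equation}

Lemma~\ref{lem:pilot}(a) gives $\mu(E)\omega_E\lesssim\Delta$. By Lemma~\ref{lem:pilot}(c) and \eqref{eq:hell}, the sum defining $\cK_0$ has $\mu$-integral $O(1+S\Delta)=O(D^2)$. Thus $\mu(\cK_0^c)\lesssim D^2/B=\epsilon$. On $\cK_0$ we have $\sum_E\omega_E\one_E\le B$, so there are at most $BS^{1/4}$ bad events. Each has $\omega_E>S^{-1/4}$, and hence $\mu(E)\lesssim\Delta S^{1/4}$. Their total mass is $S^{-1/2+o(1)}\le\epsilon$, which proves the first claim.

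A row that is rare for either network has $\lambda_\pi\ge1$. So points of $\cK$ are alive at every node for both networks. For a row that is rare for $P$, this gives $\mu(\pi\cap\cK)\le6\Delta t_\pi$. Therefore $\int_{\pi\cap\cK}(\eta_\pi/t_\pi)\,d\mu\lesssim\Delta$ for every row, and likewise for $Q$. With \eqref{eq:hell} we obtain $\int_\cK a\,d\mu\lesssim1+S\Delta/D^2=2$.

Finally, if $|\ln\rho_{c_v(x)}|>2\ln(1/\epsilon)$, some prefix of $x$ has likelihood ratio $Q/P$ outside $[\epsilon,1/\epsilon]$. By the maximal inequality for nonnegative supermartingales, the ratio ever exceeds $1/\epsilon$ with $P$-probability at most $\epsilon$. It ever falls below $\epsilon$ with $Q$-probability at most $\epsilon$.

\subsection{Proof of Lemma \ref{lem:filter}}

The function $F_x$ is a polynomial of degree at most $2m$ in the entries of $N_x$ and $b_x$. Regard the numbers $\alpha_i$ of different light blocks as separate variables. List the columns and the three middle rows of a block in the order
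\[
\text{column }1,\ \text{row }2,\ \text{column }2,\ \text{row }3,\ \text{column }3,\ \text{row }4,\ \text{column }4 .
\]
Negating items $i,\dots,i+3$ of this list replaces $\alpha_i$ by $-\alpha_i$ and changes nothing else, because $b_c$ vanishes in the middle rows. This operation conjugates $H$ by a diagonal sign matrix that fixes $\mathbf e$, so it preserves $F_x$. Thus $F_x$ is even in each $\alpha_i$, and is a polynomial in $y$ of degree at most $2m$.

On $[0,R]$ we have $0\le p\le1$, $p(\lambda)\le R/(m^2\lambda)$, and $1-p(\lambda)\le2m^2\lambda/R$ by Lemma~\ref{lem:markov}. Since $m^2/R\asymp D^2$,
\[
p(\lambda)\lesssim\frac1{1+D^2\lambda},\qquad1-p(\lambda)\lesssim1-\frac1{1+D^2\lambda}.
\]
For a positive definite matrix $M$, the number $1/(\mathbf e^\top M^{-1}\mathbf e)$ is the minimum of $\psi^\top M\psi$ over $\psi$ with last coordinate $1$. Taking $M=I+D^2H$ and $\psi=(\phi/\sqrt B,1)$ gives
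\[
\mathbf e^\top(I+D^2H)^{-1}\mathbf e=\frac1{1+\epsilon A},\qquad A=\sum_v\sum_{c\in\pi_v(x)}A_c,\qquad A_c=\min_\phi\Big\{\frac{|\phi|^2}{D^2}+|N_c\phi-b_c|^2\Big\}.
\]
By the spectral theorem, $F_x\lesssim1/(1+\epsilon A)$ and $1-F_x\lesssim\epsilon A$. We claim that, at $y^*$,
\begin{equation}\label{eq:Ac}
A_c\lesssim h_c+\min(K^2,\kappa_\pi)\lesssim A_c+\omega_\pi/D^2 .
\end{equation}
Summing over cells gives $A\lesssim a(x)\lesssim A+B/D^2=A+1/\epsilon$, which proves the lemma.

For a heavy cell, $A_c=(\theta-\theta')^2/s\asymp h_c$ and $\kappa=\omega/D^2$, so \eqref{eq:Ac} holds. For a light cell, rescaling $\phi$ gives
\[
A_c=s\min_\phi\big\{D^{-2}|\phi|^2+K^2r_1^2+r_2^2+r_3^2+r_4^2+K^2r_5^2\big\},
\]
where
\[
(r_1,\dots,r_5)=(\alpha_1\phi_1-1,\ \alpha_2\phi_1-\alpha_3\phi_2,\ \alpha_4\phi_2-\alpha_1\phi_3,\ \alpha_2\phi_3-\alpha_3\phi_4,\ \alpha_4\phi_4-1).
\]
We use the identity
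\begin{equation}\label{eq:tri}
h_c=\min_{\gamma\in\mathbb R}\big\{(\sqrt\theta-\gamma\sqrt{\theta'})^2+(\gamma\sqrt\theta-\sqrt{\theta'})^2\big\},
\end{equation}
in which the minimum is attained at some $\gamma\in[0,1]$.

\emph{Upper bound on $A_c$.} The choice $\phi=0$ gives $A_c\le2K^2$, which suffices if $tt'=0$. Otherwise take $\phi=(1/\alpha_1,\gamma/\alpha_4,\gamma/\alpha_1,1/\alpha_4)$ with the optimal $\gamma$. Since $z=t\theta$ and $z'=t'\theta'$, we obtain
\[
A_c\le h_c+2sD^{-2}(1/t+1/t').
\]
Here $s\le C_0(\eta+\eta')$. Also $t<1$ forces $\eta=1$, and $t'<1$ forces $\eta'=1$. The last term is therefore $O(\kappa)$.

\emph{Lower bound on $A_c$.} If the row is rare for $P$, then $s=1$ and
\[
A_c\ge\min_{\phi_1}\{D^{-2}\phi_1^2+K^2(\sqrt t\,\phi_1-1)^2\}=\frac1{D^2t+K^{-2}}\ge\frac12\min\Big(K^2,\frac{\eta}{D^2t}\Big).
\]
If it is common, then $\eta/(D^2t)\le\omega/D^2$. The same holds for $Q$, so it remains to show that $A_c\gtrsim h_c$. If $tt'=0$, then $A_c\ge K^2\ge h_c$. Otherwise, for any $\phi$, put $\gamma=\alpha_4\phi_2$. Then
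\[
\sqrt s\,r_2=\sqrt\theta(1+r_1)-\gamma\sqrt{\theta'},\qquad\sqrt s\,r_4=\sqrt\theta(\gamma-r_3)-\sqrt{\theta'}(1+r_5).
\]
As $\theta,\theta'\le s$, identity \eqref{eq:tri} gives $h_c\le s(\sum_i|r_i|)^2\le5s\sum_ir_i^2$. Hence $A_c\ge h_c/5$.

\subsection{Proof of Lemma \ref{lem:inc}}

The density of $\Xi$ is even and is $O(m^{-5}\min(m,1/|u|)^6)$. So $\bE\Xi^2\lesssim m^{-2}$, $\bE\Xi^4\lesssim m^{-4}$ and $\bE\cos\Xi\ge1/2$. For a variable with range $I\subset[0,1]$, formula \eqref{eq:noise} gives $\bE\tilde z=z$, and $\tilde z$ is within $2|I|$ of every point of $I$. Moreover,
\[
\Var(\tilde z)\lesssim|I|^2\Big(\frac{\sin^2u}{m^2}+\frac1{m^4}\Big)\lesssim\frac{|I|\min(z,|I|)}{m^2}+\frac{|I|^2}{m^4}.
\]
At the true value, Lemma~\ref{lem:pilot}(b) bounds this by $O(z\eta/m^2+\eta^2/m^4)$. The same bound holds with $t$ in place of $z$.

\emph{First inequality.} Put $\bar\kappa=\kappa/K^2$. It suffices to show that $\theta|f-\varphi(\rho)|\le\Gamma\min(1,\bar\kappa)$. This is immediate if $\theta\le\bar\kappa$, so assume $\theta>\bar\kappa$. Then $t,t'>0$. With $\theta_+=\max(\theta,\theta')$, let
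\[
U=\Big(\frac{\tilde z}{z},\frac{\tilde t}{t},\frac{\tilde t'}{t'},\frac{\tilde z'}{t'\theta_+}\Big),\qquad
\Phi(U)=\varphi\Big(\frac{\theta_+}{\theta}\cdot\frac{U_2U_4}{U_1U_3}\Big).
\]
Then $\bE U=(1,1,1,\theta'/\theta_+)$ and $\bE|U-\bE U|^2\lesssim\bar\kappa/\theta$. Also $f=\bE\Phi(U)$ and $\varphi(\rho)=\Phi(\bE U)$.

Consider the cube of half-side $1/2$ around $\bE U$. If $\theta_+/\theta>100\epsilon^{-2}$, then $\Phi$ vanishes on it. Otherwise the first two derivatives of $\Phi$ on it are at most $\Gamma$. Since $|\Phi|\le1$ everywhere, $\Phi$ differs from its linearization at $\bE U$ by at most $\Gamma|U-\bE U|^2$, both inside and outside the cube. Taking expectations proves the claim.

\emph{Second inequality.} For $u\ge0$, both $|\varphi(u)-1-i\xi(u-1)|$ and $|\varphi(u)-1|^2$ are at most $\Gamma(u-1)^2/(u+1)$. We also have
\[
\theta_c\frac{(\rho_c-1)^2}{\rho_c+1}=h_c,\qquad\Big|\sum_{c\in\pi:\,\theta_c>0}\theta_c(\rho_c-1)\Big|=\sum_{c\in\pi:\,\theta_c=0}\theta'_c\le h_\pi .
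\]
Since $\delta_c(y^*)=f_c(y^*)-1$, these facts and the first inequality give $u_\pi(y^*)\le\Gamma a_\pi$.

\emph{Third inequality.} If $\lambda_\pi\ge1$, it follows from $|\delta_c|\le2$. Let $\lambda_\pi<1$, so that $t=t'=1$, and put $\zeta=h_c+\omega$. We claim that, for every $y\in\cY$ and every realization of \eqref{eq:noise},
\begin{equation}\label{eq:real}
\big|\theta(\varphi(\tilde z'/\tilde z)-1)-i\xi(\tilde z'-\tilde z)\big|+\theta|\varphi(\tilde z'/\tilde z)-1|^2\le\Gamma\zeta .
\end{equation}
Note that $\theta'\le2\theta+6h_c$. Fix a large absolute constant $C$. If $\theta\le C\zeta$, then $\theta,|\tilde z|,|\tilde z'|\lesssim\zeta$, and \eqref{eq:real} follows. Otherwise both $\tilde z$ and $\tilde z'$ equal $\theta+O(\sqrt{\theta\zeta})$ and lie in $[\theta/2,2\theta]$. Expanding $\varphi$ at $1$ then gives \eqref{eq:real}.

Put $w=\sum_{c\in\pi}(z'_c-z_c)$. Averaging \eqref{eq:real} and summing over the row gives
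\[
\Big|\sum_c\theta_c(f_c-1)-i\xi w\Big|+\sum_c\theta_c|f_c-1|^2\le\Gamma\lambda_\pi .
\]
Finally, $\delta_c=f_c-1-i\xi w$, and $|w|\le\sum_c(|I_c|+|I'_c|)\lesssim\sqrt{k_\pi\omega_\pi}+k_\pi\omega_\pi\lesssim\sqrt{\lambda_\pi}$. This proves the third inequality.

\subsection{Proof of Lemma \ref{lem:mart}}

Let $\zeta\in\mathbb C$ with $|\zeta|=\varrho$. Given the first $v-1$ coordinates, the mean of $|1+\zeta\delta_{c_v(X)}|^2$ is at most $1+(2\varrho+\varrho^2)u_{\pi_v(X)}$. Therefore
\[
\bE_P\prod_v|1+\zeta\delta_{c_v(X)}|^2e^{-(2\varrho+\varrho^2)u_{\pi_v(X)}}\le1 .
\]
The average of $\prod_v|1+\zeta\delta_{c_v(X)}|^2$ over the circle $|\zeta|=\varrho$ is $\sum_j\varrho^{2j}|e_j|^2$, and the bound follows. The argument is unchanged if one node is left out of the product.

\subsection{Proof of Lemma \ref{lem:var}}

The polarization identity
\[
T^\circ(y_1,\dots,y_L)=\frac1{L!}\sum_{\emptyset\ne J\subset[L]}(-1)^{L-|J|}|J|^L\,T\Big(\frac1{|J|}\sum_{i\in J}y_i\Big)
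\]
shows that $\|T^\circ\|\le(2e)^L\|T\|_\infty$ when all arguments lie in the cube. We iterate Lemma~\ref{lem:GT}, as in the theory of multiple summing operators \cite{BPV}. By adjoining a constant coordinate, that lemma gives $\bE\|u(Y_1)\|^2\le2\sigma^2\|u\|_\infty^2$ for every affine map $u$ into a Hilbert space. Let
\[
\beta_i=\sup_{y_{i+1},\dots,y_L\in[-1,1]^q}\bE\|T^\circ(Y_1,\dots,Y_i,y_{i+1},\dots,y_L)\|^2 .
\]
The expression inside the norm is an affine map from $y_{i+1}$ to a Hilbert space of square integrable random vectors. Hence $\beta_{i+1}\le2\sigma^2\beta_i$, which proves the first claim.

Now let $T$ be real valued. The gradient of $T^\circ$ in its first argument is $L^{-1}(\nabla T)^\circ(y_2,\dots,y_L)$, where $\nabla T$ is regarded as a polynomial of degree $L-1$. The Efron--Stein inequality and the first claim give
\[
\Var\,T^\circ(Y_1,\dots,Y_L)\le(C\sigma^2)^L\,\|\mathsf{Cov}(Y_1)\|\sup_{y\in[-1,1]^q}\|\nabla T(y)\|_2^2 .
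\]
Lemma~\ref{lem:markov} along a coordinate line gives $\|\nabla T(y)\|_\infty\le L^2\mathrm{osc}(T)$. Let $w\in\{\pm1\}^q$ be the sign vector of $\nabla T(y)$. The same lemma along the segments from $y$ to $\pm w$ gives $|\langle\nabla T(y),\pm w-y\rangle|\le2L^2\|T\|_\infty$. Subtracting gives $\|\nabla T(y)\|_1\le2L^2\|T\|_\infty$. The second claim follows from $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$.

\subsection{Proof of Lemma \ref{lem:osc}}

By Lemma~\ref{lem:inc}, $\sum_vu_{\pi_v(x)}(y)\le\Gamma B$ for $x\in\cK$ and $y\in\cY$. Lemma~\ref{lem:mart} with $\varrho=1/(\Gamma B)$ gives
\begin{equation}\label{eq:ej}
\bE_P[\one_\cK|e_j|^2]\le e^3(\Gamma B)^{2K}=S^{o(1)},\qquad j\le K,
\end{equation}
also when one node is omitted. Since $0\le\Psi(F_x)\le1$, the first claim follows.

Now move one coordinate, belonging to a row $\pi$ of node $v$. Let $c$ be its cell, or any cell of the row if the coordinate is $t_\pi$ or $t'_\pi$. Only points $x\in\pi\cap\cK$ are affected. We claim that
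\begin{equation}\label{eq:chg}
|\text{change in }F_x|\le C^L\sqrt{\omega_\pi},\qquad|\text{change in }\delta_{c_v(x)}|\le\Gamma\big(\sqrt{\omega_\pi}+\sqrt{\omega_c}\,\one_c(x)\big).
\end{equation}
If $\omega_\pi\ge1$, both bounds are trivial. Otherwise the row is common for both networks, and the coordinate is $z_c$ or $z'_c$. We treat $z_c$, as the other case is identical.

By Lemma~\ref{lem:markov}, changing $b_x$ by a vector of norm $\beta$, subject to $\|H\|\le R$, changes $F_x$ by at most $C^m\beta$. If $c$ is heavy, then $b_c$ changes by at most $|I_c|/\sqrt{s_c}\lesssim\sqrt{\omega_\pi}$. If $c$ is light, then $|b_c|\lesssim K\sqrt{\omega_\pi}$. Replacing $b_c$ by $0$ decouples its block from $\mathbf e$, and gives a value of $F_x$ that does not depend on $z_c$. Both values being compared are within $O(C^mK\sqrt{\omega_\pi})$ of it. This proves the first bound.

The last term of $\delta_{c_v(x)}$ changes by at most $|\xi||I_c|\le\Gamma\sqrt{\omega_\pi}$. The term $f_{c_v(x)}$ changes only if $x\in c$, and by at most $2$. This suffices unless $\eta_c$ is below a small absolute constant. In that case Lemma~\ref{lem:pilot} gives $\eta_c\asymp\eta_\pi/\theta_c$ and $|I_c|\lesssim\theta_c\sqrt{\eta_c}$. Then $\tilde z_c>0$, and $\ln\tilde z_c$ moves by $O(\sqrt{\eta_c})$. Since $|u\varphi'(u)|\le\Gamma$, the second bound follows.

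The function $\Psi$ is $(2K+2)$-Lipschitz on $[0,1]$. The polynomial $e_j$ is affine in $\delta_{c_v(x)}$, with slope $e_{j-1}$ of the other arguments. By \eqref{eq:ej}, \eqref{eq:chg}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:pilot}(d), the change in $\bar T$ is at most
\[
C^LS^{o(1)}\big(\omega_\pi P(\pi\cap\cK)+\omega_cP(c\cap\cK)\big)^{1/2}\le C^LS^{-1/8+o(1)} .
\]

\end{document}
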